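\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\prf}[1]{\medskip\noindent{\em #1.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\begin{titlepage}
\begin{center}
\vspace*{\fill}
{\large\bf Shear, Superselection, and Semiclassical Gravity}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}
\vfill
\begin{center}
{\bf Abstract}
\end{center}
\begin{quote}
The time-dependent Schr\"odinger equation follows from the Wheeler-DeWitt
equation only if different WKB components do not interfere. For free matter
fields, at the order at which this equation appears, we prove an exact
superselection rule between such components. It needs neither $\theta$ states
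nor a symmetric model. On any closed three-manifold we determine the exponential
rate at which interference is suppressed. The rate is a quadratic form in the
difference of the extrinsic curvatures, and scalar, Weyl and vector fields
respond to the shear with weights $1:3:12$. The shear itself is a central
observable of the electromagnetic field in every region of space. Photons, which
cause no decoherence in Friedmann models, therefore separate a WKB spacetime from
all others on every slice of non-constant mean curvature. For a real wave
functional, the imaginary unit of the Schr\"odinger equation is obtained as a
limit of real local operators.
\end{quote}
\vfill
\end{titlepage}

Quantum theory can be written on a real Hilbert space, but Stueckelberg \cite{St}
found that one must then add an operator $J$, with $J^2=-1$, which commutes with
all observables. For elementary systems this operator can be derived from
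Poincar\'e symmetry \cite{MO}. A closed universe has no such symmetry, and the
Wheeler-DeWitt equation is real. Barbour \cite{Ba} therefore asked where the $i$
of the Schr\"odinger equation comes from, and it has been suggested that it
emerges together with time \cite{GP}.

Let us recall how the difficulty arises. An expansion of the Wheeler-DeWitt
equation in $M=(32\pi G)^{-1}$ leads, at order $M^0$, to states of the form
\be \Psi[h,\phi]=\sum_r c_r[h]\,\chi_r[h,\phi],\qquad c_r=|c_r|\,e^{iMS_r}.
\label{sum}\ee
We call each term a {\em branch}. The phase $S_r$ solves the Hamilton-Jacobi
equation of pure gravity. It attaches to the three-metric $h$ an extrinsic
curvature $K_{ab}=\frac12G_{abcd}\,\delta S_r/\delta h_{cd}$, where $G_{abcd}$ is
the DeWitt metric, and hence a spacetime with its own time $t$. In that spacetime
the matter state obeys \cite{N1}
\be i\,\partial_t\chi_r=H_m\chi_r. \label{schr}\ee
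The sum (\ref{sum}) obeys no such equation. The simplest example is the real
state
\be \Psi=|c|\left(e^{iMS}\chi+e^{-iMS}\chi^*\right). \label{real}\ee

Kiefer \cite{Ki} examined possible reasons why such superpositions are not seen.
One is decoherence, which he regarded as approximate and dependent on the state.
His candidate for an {\em exact} rule was a $\theta$ structure. If the two terms
of (\ref{real}) carry different, conjugate characters of the group of large
diffeomorphisms, they cannot be superposed. This requires a suitable topology and
a non-real character, and it does not separate two branches in the same $\theta$
sector. He also suggested that the $\theta$ rule might itself be caused by
decoherence, and left open which environment could achieve this.

Decoherence between branches \cite{Ze} has been calculated for homogeneous
backgrounds \cite{Ha,PS}. For a scalar field in a Friedmann universe, Okamura
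\cite{Ok} showed that the overlap of the expanding and contracting branches
vanishes unless the coupling is conformal. He expected the decoherence factor to
vanish in anisotropic universes as well. Barvinsky, Kamenshchik, Kiefer and
Mishakov \cite{BK} obtained finite factors within a Friedmann branch by
redefining the fields. In their treatment conformally invariant fields, the
electromagnetic field among them, produce no decoherence at all. Recent
assessments object that the mechanism depends on the state and on the coarse
graining \cite{An}, and that it presupposes evolution in time \cite{Ch}.

Here we treat arbitrary three-geometries and prove an exact rule, which holds at
a single three-geometry. Two known ideas are used. One is that a time-dependent
metric gives rise to inequivalent representations of the canonical commutation
relations \cite{Fu,TV}. The other is Hepp's \cite{He}, that branches cannot
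interfere if they differ in an observable built from infinitely many degrees of
freedom. To our knowledge the general rate, the identification of this observable
with the shear, and the resulting construction of $J$ are new.

Let $\Sigma$ be a closed, connected, oriented three-manifold with a smooth metric
$h$. For each branch through $h$ we split the extrinsic curvature into shear and
trace,
\[ K_{ab}=\sigma_{ab}+\tfrac13\tau h_{ab}. \]
The matter is free. It consists of $N_0$ real scalar fields with arbitrary masses
and curvature couplings $\xi_i$ (conformal coupling is $\xi=1/6$), $N_{1/2}$
Majorana fields of arbitrary mass, and $N_1$ Maxwell fields \cite{N2}. A Weyl
field counts as one Majorana field and a Dirac field as two. Since $h$ is common
to the branches, so are the canonical variables on $\Sigma$ and the operator
$\eps$, defined below, whose eigenvalues are the frequencies of the modes.

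We assume that $\chi_r$ is a Gaussian state with zero mean, pure or mixed, which
is a {\em Hadamard state} on its own spacetime. This is the standard
short-distance condition on physical states \cite{Ra}. We shall see that for pure
Bose states it already follows from the slow variation of $\chi_r$ which
underlies (\ref{sum}).

Take as the environment the modes with $\kappa_0<\eps\le\kappa$, and let $\rho_r$
be the restriction of $\chi_r$ to them. The decoherence factor is
\be {\cal D}_\kappa=\left(\Tr\rho_1\rho_2\right)^{1/2}. \label{D}\ee
This is the Hilbert-Schmidt norm of what remains of the interference term
$|\chi_1\rangle\langle\chi_2|$ after these modes are traced out. If the states
factorize over the modes, it is the usual product of overlaps.

\stmt{Theorem 1} {\em For any two branches through $h$ and any sufficiently large
fixed $\kappa_0$, as $\kappa\to\infty$,}
\be
\begin{split}
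\ln{\cal D}_\kappa=-\frac{\kappa}{960\pi^2}\int_\Sigma\Big[&(N_0+3N_{1/2}+12N_1)\,
|\sigma_1-\sigma_2|^2\\
&+\frac{10}{3}\sum_{i=1}^{N_0}(1-6\xi_i)^2(\tau_1-\tau_2)^2\Big]+o(\kappa).
\end{split}\label{rate}
\ee

All integrals over $\Sigma$ use the volume element of $h$. The rate depends
neither on the states nor on the masses, and the curvatures need not be small.

The second result says what the environment has recorded. Let $\zeta$ be a real
even Schwartz function whose Fourier transform is supported in $[-1,1]$,
normalized by $\int_0^\infty z^3\zeta(z)^2dz=10\pi^2$. Write
$E_\kappa=\zeta(\eps/\kappa)E$, and likewise for the other fields. Here $E$ is
the momentum of the vector potential (minus the electric field), $B$ is the
magnetic field, and $p$ is the momentum of a scalar field $\phi$ divided by
$\sqrt{\det h}$. For a smooth real symmetric tensor $f^{ab}$ put
\be
Q_\kappa(f)=\frac1{2\kappa^4}\int f^{ab}\{E_{\kappa a},(\curl B_\kappa)_b\},\qquad
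Q'_\kappa(f)=\frac1{2\kappa^4}\int f^{ab}\{\nabla_a\phi_\kappa,\nabla_bp_\kappa\}.
\label{Q}\ee
By finite propagation speed, $\zeta(\eps/\kappa)$ enlarges supports by at most
$1/\kappa$. So if $f$ is supported in an open set ${\cal O}$, these observables
belong to ${\cal O}$ for large $\kappa$. They are the same for all branches.

Consider any Hilbert space which carries a regular representation of the
canonical fields and contains vectors $\chi_r$ inducing the given states. Let
${\cal H}_r$ be the closed subspace generated from $\chi_r$ by the fields. It
contains all excitations of $\chi_r$, Gaussian or not.

\stmt{Theorem 2} {\em On ${\cal H}_r$ one has the strong limits
\begin{align}
e^{iQ_\kappa(f)}&\to\exp\Big(i\int f^{ab}\sigma_{r\,ab}\Big),\label{lim}\\
e^{iQ'_\kappa(f)}&\to\exp\Big(i\int f^{ab}\big[\tfrac16\sigma_{r\,ab}
-\tfrac5{18}(1-6\xi)\tau_rh_{ab}\big]\Big).\label{lim2}
\end{align}
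Suppose that a Maxwell field is present and that finitely many branches have
pairwise different shear on ${\cal O}$. Then the ${\cal H}_r$ are mutually
orthogonal. On their sum, the projector $P_r$ onto ${\cal H}_r$ commutes with all
fields and belongs to the von Neumann algebra of the fields in ${\cal O}$. If a
scalar field with $\xi\neq1/6$ is present, it suffices that the extrinsic
curvatures differ on ${\cal O}$.}

\medskip
Both proofs rest on the first short-distance correction to the two-point
function. To find it, we bring the three field equations into a common form. In
Gaussian coordinates the metric of a branch is $-dt^2+h_t$, with $h_0=h$ and
$\dot h_0=2K$. Put $v_t=(\det h_t/\det h)^{1/2}$. For a covector $k$ let
$n=k/|k|$, and let $|k|_t$ be its length in $h_t$. The words {\em order} and
{\em symbol} refer to classical pseudodifferential operators on $\Sigma$ and their
principal symbols. The sign $\equiv$ means equality up to an operator with smooth
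kernel.

For a scalar field the equations are
\[ \dot\phi=v_t^{-1}p-2\xi\tau_t\phi,\qquad
\dot p=v_t(\Delta_t-V_t)\phi+2\xi\tau_tp, \]
where $V_t$ is a smooth function. We set $\eps=(1-\Delta)^{1/2}$ and
$u=(\eps^{1/2}\phi,\eps^{-1/2}p)$.

For a Maxwell field we represent $A$ and $E$ by one-forms which are coexact with
respect to $h$, and let $T$ be the projector onto such forms. With
$\gamma_t=v_t^{-1}h^{-1}h_t$ the equations are
\[ \dot A=T\gamma_tE,\qquad \dot E=-\curl\gamma_t\curl A. \]
We let $\eps$ be the square root of the Hodge Laplacian and set
$u=(\eps^{1/2}A,\eps^{-1/2}E)$. All operators on $u$ are of the form $TYT$, and
their symbols act on the plane $n^\perp$.

In both cases $i\dot u=L(t)u$, where $L$ has order one and symbol $|k|_t\,s(t)$,
with
\be s=\begin{pmatrix}0&iw^{-1}\\-iw&0\end{pmatrix},\qquad
w=\begin{cases}v_t|k|_t/|k|&\text{(scalar)},\\
(\det\gamma_\perp)^{1/2}\gamma_\perp^{-1}&\text{(Maxwell)}.\end{cases}
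\label{s}\ee
Here $\gamma_\perp$ is the compression of $\gamma_t$ to $n^\perp$. We have used
that $\curl\gamma_t\curl$ has the symbol
$|k|^2(\det\gamma_\perp)\gamma_\perp^{-1}$, and that
$|k|^2\det\gamma_\perp=|k|_t^2$. At $t=0$ one has $w=1$ and
\be \dot w=\tfrac23\tau-\sigma(n,n)\quad\text{(scalar)},\qquad
\dot w=-2\sigma^\perp\quad\text{(Maxwell)},\label{wdot}\ee
where $\sigma^\perp$ is the trace-free part of the compression of $\sigma$ to
$n^\perp$. Let $F_0$ be the constant matrix $s(0)$, and let $\eta_1,\eta_2,\eta_3$
be the Pauli matrices, so that $F_0=-\eta_2$. Up to order $-1$,
\be L(0)=\eps F_0+\delta, \label{L0}\ee
where $\delta=-2i\xi\tau\eta_3$ for the scalar field and $\delta=0$ for the
Maxwell field.

For a Majorana field $\psi$ we identify spinors by parallel transport along the
normal geodesics and set $u=v_t^{1/2}\psi$. Then $i\dot u=L(t)u$, where $L(t)$ is
the Dirac Hamiltonian of $h_t$ acting on half-densities \cite{BGM}. In particular
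$L(0)$ does not depend on $K$. We set $\eps=|L(0)|$ and
$F_0=\operatorname{sign}L(0)$, so that (\ref{L0}) holds with $\delta=0$. The
symbol of $L$ is again $|k|_t\,s(t)$, now with $s=\alpha\cdot n_t$. Here $\alpha$
denotes the $4\times4$ Dirac matrices and $n_t$ the direction of $k$ in the
transported frame. At $t=0$,
\be \dot n=-(\sigma n)_\perp, \label{ndot}\ee
where $\perp$ denotes the component orthogonal to $n$.

In all three cases $s^2=1$. The commutator or anticommutator of $u$ with $u^T$ is
$q$, where $q=F_0$ for bosons and $q=1$ for fermions. We describe a state by the
operator $F$ defined by
\[ \langle uu^T\rangle=\tfrac12(1+F)q. \]
For bosons, $\Gamma=Fq=\langle\{u,u^T\}\rangle$ is the covariance. We use the
Hadamard condition in its microlocal form \cite{Ra}. It says that, for every
distribution $v$, the solution with initial value $(1\pm F)v$ has only
singularities of positive, respectively negative, frequency.

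\stmt{Lemma 1} {\em In a Hadamard state $X=F-F_0$ has order $-1$ and satisfies
$F_0X+XF_0\equiv-X^2$. Its symbol $x$ anticommutes with $s_0=s(0)$ and is given
by}
\be
x=\frac{s_0\eta_1\,b}{2|k|}\quad\text{(bosons)},\qquad
x=\frac{i\,s_0\,\alpha\cdot\dot n}{2|k|}\quad\text{(fermions)},\label{x}
\ee
{\em where $b=\frac23(1-6\xi)\tau-\sigma(n,n)$ for a scalar field and
$b=-2\sigma^\perp$ for a Maxwell field.}

\prf{Proof} We first construct a smooth family $\Phi(t)$ of order zero, with
symbol $s(t)$, such that
\be \Phi^2\equiv1,\qquad i\dot\Phi\equiv[L,\Phi]. \label{Phi}\ee
The recursion is the usual one \cite{GW}. Suppose that $U=\Phi^2-1$ has order
$-N$ and $W=i\dot\Phi-[L,\Phi]$ has order $1-N$, with symbols $\mu$ and $\nu$.
For $N=1$ this holds for any family with symbol $s$. The identities $[\Phi,U]=0$
and $\{\Phi,W\}=i\dot U-[L,U]$ show that $\mu$ commutes and $\nu$ anticommutes
with $s$. Adding to $\Phi$ an operator with the symbol
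$-\frac12s\mu+s\nu/(2|k|_t)$ therefore lowers both orders by one. Asymptotic
summation gives (\ref{Phi}).

Let $\eps_t$ be a smooth family of positive invertible operators with symbol
$|k|_t$. Then $L=\eps_t\Phi$ up to order zero. By (\ref{Phi}), a solution with
initial value $(1\pm\Phi(0))v$ remains in the range of $1\pm\Phi(t)$ up to a
smooth function. It thus solves a half-wave equation with principal part
$i\partial_t\mp\eps_t$, and its singularities have frequency of sign $\pm$. Now
\[ (F-\Phi(0))v=(1+F)v-(1+\Phi(0))v=(1-\Phi(0))v-(1-F)v. \]
In a Hadamard state, the singularities of the solution with this initial value
must have both positive and negative frequency, so there are none. Hence
$F\equiv\Phi(0)$. Conversely, $F\equiv\Phi(0)$ implies the Hadamard condition.

The first equation in (\ref{Phi}) now gives $F_0X+XF_0\equiv-X^2$, and so
$s_0x=-xs_0$. Since $F_0$ commutes with $\eps$, the symbol of order zero of the
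second equation at $t=0$ reads
\[ i\dot s=2|k|\,s_0x+[\delta,s_0]. \]
For bosons $i\dot s=\dot w\eta_1$ by (\ref{s}), and for the scalar field
$[\delta,s_0]=4\xi\tau\eta_1$. Together with (\ref{wdot}) and (\ref{ndot}) this
gives (\ref{x}).\qed

Is the Hadamard condition an additional assumption? The expansion (\ref{sum})
presupposes that $\chi_r$ varies slowly with the geometry. In a generic Gaussian
state, however, the covariance of a mode oscillates at twice its frequency, and
each time derivative brings a factor $|k|$. For pure Bose states, excluding this
behaviour is enough. (For a different argument that the condition is necessary,
see \cite{FV}.)

\stmt{Lemma 2} {\em Let a pure Gaussian state of the Bose fields evolve along a
branch. If its covariance $\Gamma(t)$ is a smooth function of $t$ with values in
the bounded operators on each Sobolev space, then the state is a Hadamard state.}

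\prf{Proof} The operator $F(t)=\Gamma(t)q$ satisfies $i\dot F=[L,F]$, and purity
means $F^2=1$. For $Z=[\Phi,F]$, (\ref{Phi}) gives $i\dot Z\equiv[L,Z]$ and
$\Phi Z\equiv-Z\Phi$. Hence
\[ \eps_t(\Phi Z)+(\Phi Z)\eps_t\equiv i\dot Z+Y_1Z+ZY_2, \]
with $Y_1,Y_2$ of order zero. Expansion in eigenfunctions of $\eps_t$ shows that
$Y\mapsto\eps_tY+Y\eps_t$ maps the kernels in $H^{m+1}(\Sigma\times\Sigma)$
isomorphically onto those in $H^m(\Sigma\times\Sigma)$. So if the kernel of $Z$ is
smooth in $t$ with values in $H^m$, the same holds for $\Phi Z$, and hence for
$Z$, with $H^{m+1}$. By assumption it holds for $m=-2$. Thus $Z\equiv0$, and at
$t=0$
\[ (F-\Phi)(F+\Phi)\equiv0\equiv(F+\Phi)(F-\Phi). \]
Since $\Phi q-1$ has order $-1$, we may change $\Phi$ by a smoothing operator so
that $\|\Phi q-1\|<1$. As $\Gamma\ge0$, the operator $F+\Phi=(\Gamma+\Phi q)q$ is
then invertible on $L^2$. Therefore $F-\Phi$ maps $L^2$ to $H^{2N}$ and $H^{-2N}$
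to $L^2$ for every $N$. By interpolation it maps $H^{-N}$ to $H^N$, so
$F\equiv\Phi$.\qed

We shall need two standard facts. The first is the local Weyl law \cite{N3}. Let
$Y$ have order $j>-3$ and symbol $y$, and let $g$ be a Schwartz function or the
characteristic function of $[0,1]$. Then
\be \Tr Yg(\eps/\kappa)=\int_\Sigma\int\frac{d^3k}{(2\pi)^3}\,
g(|k|/\kappa)\tr y+o(\kappa^{j+3}). \label{weyl}\ee
The second is the list of averages over the direction $n$, which we denote by a
bar:
\be
\overline{n_an_b\,\sigma(n,n)}=\tfrac2{15}\sigma_{ab},\qquad
\overline{|(\sigma n)_\perp|^2}=\tfrac15|\sigma|^2,\qquad
\overline{\sigma^\perp}=\tfrac25\sigma .\label{av}
\ee
They follow from $\overline{n_an_b}=h_{ab}/3$ and
$\overline{n_an_bn_cn_d}=(h_{ab}h_{cd}+h_{ac}h_{bd}+h_{ad}h_{bc})/15$. In
particular $\overline{\sigma(n,n)^2}=\frac2{15}|\sigma|^2$ and
$\overline{|\sigma^\perp|^2}=\frac25|\sigma|^2$.

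\prf{Proof of Theorem 1} Let $\Pi$ be the projector onto
$\kappa_0<\eps\le\kappa$. It commutes with $F_0$. We write $\approx$ for equality
up to $o(\kappa)$.

We first show that the edges of the band can be neglected. Let $X$ have order
$-1$, and let $e$ be a unit eigenvector of $\eps$ in the band, with eigenvalue
$\lambda$. Then $\|Xe\|\le C/\lambda$. Moreover $(\eps-\lambda)Xe=[\eps,X]e$, and
$[\eps,X]$ has order $-1$ because the symbol of $\eps$ is scalar. So the part of
$Xe$ above $\kappa$ has norm at most $C/\lambda(\kappa-\lambda)$. Fix $0<\beta<1/2$,
and use the second bound for $\lambda\le(1-\beta)\kappa$ and the first for the
remaining modes. The finitely many modes below $\kappa_0$ contribute a bounded
amount. By (\ref{weyl}), the Hilbert-Schmidt norm obeys
\[ \|(1-\Pi)X\Pi\|_2^2\le C/(\beta^2\kappa)+C\beta\kappa+o(\kappa). \]
As $\beta$ is arbitrary, the left side is $o(\kappa)$. It follows that
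\be \Tr\Pi X\Pi X'\approx\Tr\Pi XX' \label{edge}\ee
whenever $X$ and $X'$ have order $-1$. Furthermore, the Schatten norm satisfies
$\|\Pi X\Pi\|_3^3\le C\Tr\Pi\eps^{-3}=O(\ln\kappa)$, and $\Tr\Pi Y=O(\ln\kappa)$
for $Y$ of order $-3$.

The overlap of two Gaussian states is a determinant on the range of $\Pi$. For
bosons, integrating the product of the Wigner functions gives
$\Tr\rho_1\rho_2=\det(\frac12\Pi(\Gamma_1+\Gamma_2)\Pi)^{-1/2}$. For fermions,
$\Tr\rho_1\rho_2=\det(\frac12(1+\Pi F_1\Pi F_2\Pi))^{1/2}$ \cite{FC}. Thus
${\cal D}_\kappa=\det(1+Y)^{\mp1/4}$, with the upper sign for bosons, where
\[ Y=\tfrac12\Pi(X_1+X_2)F_0\Pi\qquad\text{or}\qquad
Y=\tfrac12\Pi(X_1F_0+F_0X_2+X_1\Pi X_2)\Pi, \]
respectively. Choose $\kappa_0$ so large that $\|Y\|\le1/2$ for all $\kappa$.
Then
\[ \ln\det(1+Y)=\Tr Y-\tfrac12\Tr Y^2+O(\ln\kappa). \]
Put $a=\Tr\Pi(X_1^2+X_2^2)$ and $a'=\Tr\Pi X_1X_2\approx\Tr\Pi X_2X_1$. By
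Lemma~1,
\[ \Tr\Pi X_rF_0=\tfrac12\Tr\Pi\{X_r,F_0\}\approx-\tfrac12\Tr\Pi X_r^2, \]
and $X_r$ anticommutes with $F_0$ at leading order. With (\ref{edge}) we obtain
\begin{align*}
\Tr Y&\approx-\tfrac14a, & \Tr Y^2&\approx-\tfrac14(a+2a')&&\text{(bosons)},\\
\Tr Y&\approx-\tfrac14(a-2a'), & \Tr Y^2&\approx-\tfrac14(a-2a')&&\text{(fermions)}.
\end{align*}
In both cases $\ln\det(1+Y)\approx-\frac18(a-2a')\approx
-\frac18\Tr\Pi(X_1-X_2)^2$. The symbol (\ref{x}) is anti-Hermitian for bosons and
Hermitian for fermions, which compensates the sign in the exponent. Hence, with
$x=x_1-x_2$,
\be \ln{\cal D}_\kappa\approx-\frac1{32}\Tr\Pi(X_1-X_2)^\dagger(X_1-X_2)
\approx-\frac{\kappa}{64\pi^2}\int_\Sigma\overline{|k|^2\tr x^\dagger x}.
\label{last}\ee
The symbols are linear in $K$, so $x$ is given by (\ref{x}) with
$\sigma=\sigma_1-\sigma_2$ and $\tau=\tau_1-\tau_2$. The quantity
$|k|^2\tr x^\dagger x$ equals $\frac12\tr b^2$ for bosons and $|\dot n|^2$ for
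fermions. By (\ref{av}) its average is
\[ \tfrac1{15}|\sigma|^2+\tfrac29(1-6\xi)^2\tau^2,\qquad
\tfrac3{15}|\sigma|^2,\qquad\tfrac{12}{15}|\sigma|^2 \]
for a scalar, a Majorana and a Maxwell field. For several fields $x$ is block
diagonal, and summing the blocks gives (\ref{rate}).\qed

\prf{Proof of Theorem 2} Abbreviate $\zeta(\eps/\kappa)$ by $\zeta$. Since
$\curl B=\eps^2A$, we have
\[ Q_\kappa=\frac1{2\kappa^4}\sum_{ij}(R_\kappa)_{ij}\{u_{2i},u_{1j}\},\qquad
R_\kappa=\eps^{1/2}\zeta f\zeta\eps^{3/2}, \]
in a real orthonormal basis. Here $\|R_\kappa\|=O(\kappa^2)$, and
$\|R_\kappa\|_2=O(\kappa^{7/2})$ by (\ref{weyl}). The kernel of (\ref{Q}) is
smooth, so it can be approximated by finite sums of products of real test
functions in ${\cal O}$. We may thus regard $Q_\kappa$ as a polynomial in finitely
many local fields, at the cost of changing $R_\kappa$ by $O(1)$ in trace norm.
This affects none of the estimates, and it makes $e^{iQ_\kappa}$ a well-defined
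element of the algebra of ${\cal O}$.

By Lemma~1, $\Gamma-1=XF_0$ has the symbol $xs_0=-\eta_1b/(2|k|)$. So the block
$\Gamma_{12}=\langle\{u_1,u_2^T\}\rangle$ has the symbol $\sigma^\perp/|k|$. The
mean of $Q_\kappa$ is $\frac12\kappa^{-4}\Tr R_\kappa\Gamma_{12}$. Because
$\|[\zeta,f]\|=O(1/\kappa)$, bringing the two factors $\zeta$ together changes it
by $O(1/\kappa)$. Equations (\ref{weyl}) and (\ref{av}) then give
\[ \langle Q_\kappa\rangle\to\frac1{4\pi^2}\int_0^\infty z^3\zeta(z)^2dz
\int_\Sigma f^{ab}\,\overline{\sigma^\perp_{ab}}
=\int_\Sigma f^{ab}\sigma_{r\,ab}=:q_r. \]
The two-point function is bounded on $L^2$. By Wick's theorem the variance of
$Q_\kappa$ is therefore at most $C\kappa^{-8}\|R_\kappa\|_2^2=O(1/\kappa)$. Hence
$\|(Q_\kappa-q_r)\chi_r\|\to0$.

Let $W$ be a Weyl operator of the Maxwell field. Then $W^{-1}Q_\kappa W-Q_\kappa$
is the sum of a constant $O(\kappa^{-2})$ and a linear field whose test function
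has norm $O(\kappa^{-2})$. The other fields commute with $Q_\kappa$. So
$\|(Q_\kappa-q_r)\psi\|\to0$ for a dense set of $\psi$ in ${\cal H}_r$. Since
$\|(e^{iQ_\kappa}-e^{iq_r})\psi\|\le\|(Q_\kappa-q_r)\psi\|$ and the exponentials
are unitary, (\ref{lim}) follows on all of ${\cal H}_r$.

For $Q'_\kappa$, the tensor $f$ in $R_\kappa$ is replaced by an operator of order
zero with symbol $f(n,n)$, and the powers of $\eps$ still add up to two. The same
argument gives the limit $-\frac54\int f^{ab}\,\overline{n_an_b\,b}$ for the mean,
which is (\ref{lim2}).

Finally, choose $f$ supported in ${\cal O}$ such that the numbers $e^{iq_r}$ are
distinct. For $\psi\in{\cal H}_1$ and $\psi'\in{\cal H}_2$, unitarity gives
$\langle\psi,\psi'\rangle=e^{i(q_2-q_1)}\langle\psi,\psi'\rangle$, so this product
vanishes. The strong limit $\sum_re^{iq_r}P_r$ belongs to the algebra of
${\cal O}$, and so do its spectral projectors. They commute with all fields
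because each ${\cal H}_r$ is invariant. For $\xi\ne1/6$ the tensor in
(\ref{lim2}) determines $K_{ab}$, which gives the last assertion.\qed

Some remarks on these results follow.

Firstly, (\ref{rate}) agrees with the known special case. For a minimally coupled
scalar on a three-sphere of radius $a$, the expanding and contracting branches
have $\tau_1-\tau_2=6\dot a/a$, and (\ref{rate}) gives $-\kappa a\dot a^2/4$. This
is the behaviour of the de Sitter product $\prod_l(1+\dot a^2/l^2)^{-l^2/4}$ of
\cite{Ha,Ok}, cut off at $l=\kappa a$. The weights $1:3:12$ are familiar from pair
creation in weak gravitational fields \cite{ZS}, and (\ref{rate}) could be guessed
by applying those formulae to a metric with a kink.

Secondly, the condition for superselection is sharp. If the integrand of
(\ref{rate}) vanishes identically, then $F_1-F_2$ has order $-2$ and is a
Hilbert-Schmidt operator. Pure states of the two branches then lie in the same
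Fock representation \cite{Sh}.

Thirdly, a redefinition of the canonical fields which depends only on $h$ acts in
the same way on all branches through $h$. It cannot make orthogonal sectors
overlap. Rescalings of the kind used in \cite{Ok,BK} therefore cannot produce a
non-zero overlap between branches of different shear. For these branches,
Theorem~1 confirms Okamura's expectation on every three-geometry.

Could many different branches have the same shear and so remain invisible to
photons? Here the constraints enter, which we have not used so far:
\be R+\tfrac23\tau^2-|\sigma|^2=2\Lambda,\qquad
\nabla^a\sigma_{ab}=\tfrac23\nabla_b\tau. \label{con}\ee
We allow the cosmological constant to depend on the branch.

\stmt{Theorem 3} {\em Let two branches through $h$ satisfy (\ref{con}) with
constants $\Lambda_1$ and $\Lambda_2$. Let ${\cal O}$ be a connected open set on
which $\tau_1$ is not constant. Then either $K_1=K_2$ on ${\cal O}$ and
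$\Lambda_1=\Lambda_2$, or a single Maxwell field in ${\cal O}$ separates the
branches in the sense of Theorem~2. In every spacetime the slices of non-constant
mean curvature form an open and dense set in the smooth topology.}

\prf{Proof} Suppose that $\sigma_1=\sigma_2$ on ${\cal O}$. By the second
constraint, $\tau_1-\tau_2$ is a constant $d$ there. By the first,
$d\,(\tau_1+\tau_2)=3(\Lambda_1-\Lambda_2)$. If $d\neq0$, then $\tau_1$ would be
constant. So $d=0$, which is the first alternative. Otherwise Theorem~2 applies.

Openness is clear. For density, deform a slice of constant mean curvature to the
graph $t=\beta g$. Here $g$ is supported in a small ball, and at its centre $g=0$,
$dg=0$ and $\Delta g\neq0$. This changes $\tau$ by $\beta\Delta g$ at the centre
and leaves it unchanged outside the ball.\qed

Taking ${\cal O}=\Sigma$, we see that on such a slice the only branches not
separated from a given one are those with the same Cauchy data. These describe the
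same spacetime and share the same equation (\ref{schr}). For equal cosmological
constants, the proof shows that the only exceptions on other slices are pairs with
equal shear and opposite constant mean curvature. The symmetric slices of a
Friedmann model are of this kind. The absence of decoherence by photons in these
models is thus a property of the slicing, even in de Sitter space.

We can now treat the general superposition (\ref{sum}). If its branches are
separated as in Theorem~2, then $P_r\Psi=c_r\chi_r$, and for every bounded matter
observable $Y$
\be \langle\Psi,Y\Psi\rangle=\sum_r|c_r|^2\langle\chi_r,Y\chi_r\rangle.
\label{mix}\ee
The interference terms vanish exactly. The decomposition into branches does not
have to be chosen, since the projectors $P_r$ are themselves local observables.
Each component obeys its own Schr\"odinger equation, and no special WKB state has
to be assumed.

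Theorem~3 also supplies an environment of the kind asked for in \cite{Ki}, under
one condition. Suppose that two $\theta$ sectors have different vacuum energies,
as is expected in QCD, and that this difference is included in $\Lambda$. By the
first constraint, their branches then have different extrinsic curvatures at
{\em every} point. A non-conformal scalar field separates them in every region,
and photons do so wherever the mean curvature varies. Sectors of equal vacuum
energy need not be separated in this way. (For decoherence between different
values of $\Lambda$ in a Friedmann model, see \cite{KQS}.)

What, finally, becomes of the real state (\ref{real})? We consider Bose fields,
including a Maxwell field. Complex conjugation ${\cal C}$ fixes the fields and
reverses their momenta. It maps the Hadamard state $\chi$ of the branch $K$ to a
Hadamard state $\chi^*$ of the time-reversed branch $-K$. Let ${\cal H}_+$ and
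${\cal H}_-={\cal C}{\cal H}_+$ be the corresponding spaces. The real wave
functionals form the real Hilbert space
\[ {\cal H}_{\mathbb R}=\{\psi\in{\cal H}_++{\cal H}_-:\ {\cal C}\psi=\psi\}, \]
and we call an operator {\em real} if it commutes with ${\cal C}$. The generator
$iQ_\kappa$ is real, since $iE=\delta/\delta A$. Its exponential is a real linear
substitution of the short-wavelength part of $A$, together with its Jacobian
factor.

\stmt{Theorem 4} {\em Suppose that the shear does not vanish identically on
${\cal O}$, and choose $f$ supported there with $\int f^{ab}\sigma_{ab}=\pi/2$.
Then the real local operators $e^{iQ_\kappa(f)}$ converge strongly on
${\cal H}_{\mathbb R}$ to an operator $J$. It satisfies $J^2=-1$, commutes with
all real elements of the field algebra, and does not depend on ${\cal O}$ or $f$.
If $\chi$ is pure, then $\pm J$ are the only such complex structures. With
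$\psi=\chi+\chi^*$, the state (\ref{real}) is $\Psi=|c|\,e^{MSJ}\psi$, and
(\ref{schr}) is equivalent to}
\be J\,\partial_t\psi=H_m\psi. \label{J}\ee

\prf{Proof} The two branches have opposite shear. By Theorem~2 they are
orthogonal, and the limit is $J=i(P_+-P_-)$. This operator is real, commutes with
the fields, and satisfies $J^2=-1$.

If $\chi$ is pure, ${\cal H}_+$ and ${\cal H}_-$ are irreducible and inequivalent.
The real elements span the field algebra over ${\mathbb C}$. A bounded operator on
${\cal H}_{\mathbb R}$ which commutes with them therefore extends to
$zP_++z'P_-$, and reality gives $z'=\bar z$. Its square is $-1$ only for
$z=\pm i$.

Since $J$ acts as $i$ on $\chi$ and as $-i$ on $\chi^*$, we have
$|c|e^{MSJ}\psi=\Psi$. The two components of (\ref{J}) are (\ref{schr}) and its
complex conjugate.\qed

The map $\chi\mapsto(\chi+\chi^*)/\sqrt2$ identifies ${\cal H}_+$, with its $i$,
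with ${\cal H}_{\mathbb R}$, with $J$. A real wave functional therefore does not
have to be excluded. It already describes complex quantum theory, with
Stueckelberg's operator supplied by the fields themselves. The two signs of $J$
correspond to the two directions of WKB time. By the second equation in
(\ref{con}), every slice of non-constant mean curvature has shear, so the
hypothesis holds on an open and dense set of slices.

To conclude, the exact rule which was sought in the topology of configuration
space is provided by the short-wavelength modes of ordinary matter. It holds on
every closed oriented three-manifold, including the three-sphere, and it applies
to general pairs of branches as well as to conjugate ones. The rate (\ref{rate})
is the same for all Gaussian Hadamard states, and no time has to elapse for the
rule to take effect.

The limits of these results should be stated as well. We have assumed the
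semiclassical form (\ref{sum}), taken the matter to be free, and left out
gravitons. The rule is exact at order $M^0$, that is, when $M\to\infty$ is taken
before $\kappa\to\infty$. At finite Planck mass the cutoff must stay below the
Planck scale, and one expects only a finite suppression, as described by
(\ref{rate}). The effect is a dressing of the geometry by the fields and is not
irreversible \cite{Un}; between conjugate branches it disappears at a moment of
time symmetry. It refers to the division into geometry and matter given by the
canonical variables of the Wheeler-DeWitt equation, and a transformation which
mixed the matter fields with the gravitational momentum would change it. Whether
Theorem~2 extends to interacting fields remains open.

\begin{thebibliography}{99}
\bibitem{N1} We use only the spacetime which a branch attaches to $h$, and not the
existence of $S_r$ on an open set of metrics. Equations (\ref{schr}) and (\ref{J})
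stand for the transport of the state by the linear field equations. This
transport is in general not unitary on a fixed Fock space \cite{TV}.
\bibitem{N2} We take the electric and magnetic fluxes through closed surfaces to
vanish, and omit the finitely many harmonic modes of the vector potential.
\end{thebibliography}

\end{document}
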